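# A short proof of the nonstandard functional law of the iterated logarithm for compound empirical increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maumy and Varron determined the almost sure cluster set, in the uniform norm, of the local increments of a compound empirical distribution function when the bandwidth satisfies $nh_n\sim c\log\log n$. We give a short, self-contained proof of their theorem. It uses a scalar exponential martingale for the upper bound and a finite-dimensional change of measure for the lower bound. It needs no Poisson approximation and invokes no large deviation theorem. It also removes the monotonicity assumptions on the bandwidth.

## 1. The theorem and earlier work

Let $(Y_i,Z_i)_{i\ge1}$ be i.i.d. in $\mathbb R^k\times\mathbb R^d$, and fix $z\in\mathbb R^d$. Write $I=[0,1)^d$ and $[0,s)=\prod_l[0,s_l)$, and let $\lambda$ be Lebesgue measure. Let $\mathcal D_p$ be the partition of $I$ into half-open dyadic cubes of side $2^{-p}$, for $p\ge0$. Put
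$$W_i(h)=h^{-1/d}(Z_i-z).$$
We make two assumptions.

**(A)** The bandwidths $h_n>0$ satisfy $nh_n/\log\log n\to c\in(0,\infty)$.

**(B)** There are a constant $f>0$ and a function $L:\mathbb R^k\to[0,\infty)$ with $L(0)=1$ such that, for every dyadic cube $Q\subset I$ and every $t\in\mathbb R^k$,
$$\lim_{h\downarrow0}\frac1{fh}\,\mathbb E\big[e^{t\cdot Y_1}\,1_Q(W_1(h))\big]=\lambda(Q)L(t).$$

Define random vector measures on $I$, and their distribution functions, by
$$\mu_{n,h}(A)=\frac1{nfh}\sum_{i=1}^n1_A(W_i(h))\,Y_i,\qquad G_{n,h}(s)=\mu_{n,h}([0,s)),\quad s\in I.$$
Abbreviate $\mu_n=\mu_{n,h_n}$ and $G_n=G_{n,h_n}$. Set
$$a=\frac1{cf},\qquad \psi(x)=\sup_{t\in\mathbb R^k}\{t\cdot x-L(t)+1\}.$$
The function $\psi$ is nonnegative and lower semicontinuous. For $u\in L^1(I;\mathbb R^k)$, the function $g_u(s)=\int_{[0,s)}u\,d\lambda$ is bounded and uniformly continuous on $I$. Let
$$\Gamma=\Big\{g_u:\ u\in L^1(I;\mathbb R^k),\ \int_I\psi(u)\,d\lambda\le a\Big\}.$$
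We write $\|\cdot\|$ for the supremum norm on $I$.

**Theorem.** *Under (A) and (B), the set $\Gamma$ is nonempty and compact for $\|\cdot\|$. Almost surely,*
$$\lim_{n\to\infty}\inf_{g\in\Gamma}\|G_n-g\|=0\qquad\text{and}\qquad\liminf_{n\to\infty}\|G_n-g\|=0\ \text{ for every }g\in\Gamma.$$

This contains Theorem 1 of Maumy and Varron [9]. In their notation, $f=f(z)$, $L=\mathcal L_Y$, $\psi=\mathfrak h_Y$ and $G_n=f(z)^{-1}\mathbf\Delta_{n,\mathfrak c}(h_n,z,\cdot)$. Their hypothesis (HV) consists of (A) together with $h_n<1$, $h_n\downarrow0$ and $nh_n\uparrow\infty$. Their (HL1) and the first half of their (HL2) state that
$$h^{-1}\mathbb P(W_1(h)\in C)\to f\lambda(C),\qquad \mathbb E\big[e^{t\cdot Y_1}\mid W_1(h)\in C\big]\to L(t)$$
for a class of sets $C$ that includes the cubes. Multiplying these two limits gives (B). The second half of (HL2), which concerns $|Y_1|$, is not needed.

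### Earlier work

Deheuvels and Mason proved the theorem for $Y_1\equiv1$, first for uniform variables on the line [4] and then in a multivariate, set-indexed form [5]. Both papers use Poisson approximation. Arcones [1] studied compact laws of the iterated logarithm for kernel density estimators in the Poisson regime. A later law of the same type, due to Varron [11], also rests on Poissonization.

The only proof of the full theorem that I know of is the one in [9]. It has five stages:

1. an almost sure coupling with compound Poisson processes;
2. an exponential inequality for the oscillations of these processes;
3. a finite-dimensional large deviation principle, obtained from the Gärtner–Ellis theorem, a Gaussian perturbation of the $Y_i$, and a product lemma of Lynch and Sethuraman [8];
4. a functional large deviation principle, obtained from a variant of a criterion of Arcones [2], with separate results on approximating the rate function and on compactness of its level sets;
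5. blocking and Borel–Cantelli arguments, using a maximal inequality for function-valued sums.

### What is new

The contribution is a proof that dispenses with the coupling, the oscillation inequality, and all probability estimates in function space. One scalar bound (Lemma 2) gives relative compactness and also shows that every limit point lies in $\Gamma$. Given relative compactness, the converse inclusion is a finite-dimensional question, which one change of measure settles (Lemma 4). Compactness of $\Gamma$ follows at the end without further work. The proof also covers nonmonotone bandwidths and, as shown in Section 6, data-dependent ones.

The individual devices are classical. Combining Ville's inequality with a union bound over a grid goes back to Darling and Robbins [3]; see also [7]. The uniform convergence argument for distribution functions is Pólya's. Lemma 4 is a form of the Gärtner–Ellis lower bound [6, §2.3], which we prove directly by Cramér's tilting and Moreau's quadratic regularization [10]. Independent blocks along a sparse subsequence are standard and are also used in [9].

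Besides basic measure theory and the Borel–Cantelli lemmas, the only probabilistic result we quote is **Ville's inequality** [12], a case of Doob's maximal inequality: a nonnegative martingale $(M_n)$ of mean one satisfies $\mathbb P(\sup_nM_n>x)\le1/x$ for all $x>0$.

## 2. The Laplace transform

**Lemma 1.** *The function $L$ is continuous and has partial derivatives everywhere.*

*Proof.* By (B) with $Q=I$, the function $L$ is a finite pointwise limit of Laplace transforms of positive measures. It is therefore convex, hence continuous.

For $0<\delta\le1$, the power series gives $\cosh(\delta x)-1\le\delta^2\cosh x$. Take $x=v\cdot Y_1$, multiply by $2e^{t\cdot Y_1}$ and apply (B) with $Q=I$. This gives
$$L(t+\delta v)+L(t-\delta v)-2L(t)\le\delta^2\big(L(t+v)+L(t-v)\big).$$
Dividing by $\delta$ and letting $\delta\downarrow0$ shows that the left and right derivatives of the convex function $r\mapsto L(t+rv)$ agree at $0$. ∎

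Fix $p$. For an $\mathbb R^k$-valued measure $\mu$ on $I$, let $\pi_p\mu=(\mu(Q))_{Q\in\mathcal D_p}$, a vector in $\mathbb R^N$ with $N=k2^{pd}$. For $\theta=(\theta_Q)_{Q\in\mathcal D_p}\in\mathbb R^N$, put
$$\Lambda_p(\theta)=\sum_{Q\in\mathcal D_p}\lambda(Q)\big(L(\theta_Q)-1\big),\qquad \xi_i^\theta(h)=\sum_{Q\in\mathcal D_p}1_Q(W_i(h))\,\theta_Q\cdot Y_i.$$
The cubes are disjoint, so $e^{\xi_1^\theta(h)}-1=\sum_Q1_Q(W_1(h))(e^{\theta_Q\cdot Y_1}-1)$. The definitions and (B) therefore give
$$\sum_{i=1}^n\xi_i^\theta(h)=nfh\;\theta\cdot\pi_p\mu_{n,h},\qquad \mathbb E\,e^{\xi_1^\theta(h)}=1+fh\big(\Lambda_p(\theta)+o(1)\big)\quad(h\downarrow0).\tag{1}$$

## 3. The upper bound

We round the bandwidth up to a fixed grid. Let $\gamma_j=e^{-j/\log j}$ for $j\ge3$, so that $\gamma_j\downarrow0$ and $\gamma_{j+1}/\gamma_j\to1$. For large $n$, let $H_n=\gamma_{j(n)}$ be the smallest grid point that is at least $h_n$. Then $H_n/h_n\to1$, and (A) gives
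$$\log j(n)\sim\log\log(1/H_n)\sim\log\log n\sim a\,nfH_n.\tag{2}$$

**Lemma 2.** *Let $\xi_i(h)=F_h(Y_i,Z_i)$, where each $F_h$ is real and measurable. Suppose that $\mathbb E\,e^{\xi_1(h)}\le1+fh(K+o(1))$ as $h\downarrow0$, for some $K\in\mathbb R$. Then, almost surely,*
$$\limsup_{n\to\infty}\frac1{nfH_n}\sum_{i=1}^n\xi_i(H_n)\le K+a.$$

*Proof.* For large $j$, the number $\rho_j=\mathbb E\,e^{\xi_1(\gamma_j)}$ is finite, and
$$M_n=\rho_j^{-n}\exp\sum_{i=1}^n\xi_i(\gamma_j)$$
is a nonnegative martingale of mean one. By Ville's inequality, the probability that it ever exceeds $j(\log j)^2$ is at most $1/(j(\log j)^2)$. This is summable in $j$. So, almost surely, for all large $j$ and all $n\ge1$,
$$\sum_{i=1}^n\xi_i(\gamma_j)\le n\log\rho_j+\log j+2\log\log j.\tag{3}$$
Take $j=j(n)$, divide by $nfH_n$, and use $\log\rho_j\le\rho_j-1$ and (2). ∎

**Proposition 3.** *Almost surely, every subsequence of $(G_n)$ has a further subsequence that converges uniformly to an element of $\Gamma$.*

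*Proof.* We apply Lemma 2 twice. First, by (1), almost surely
$$\limsup_n\ \theta\cdot\pi_p\mu_{n,H_n}\le\Lambda_p(\theta)+a\qquad\text{for all $p$ and all rational $\theta$.}\tag{4}$$

Second, let $v$ range over the $2k$ signed coordinate vectors of $\mathbb R^k$. Write $\mu_{n,H_n}=\sum_vv\,\nu_n^v$, with the positive measures
$$\nu_n^v(A)=\frac1{nfH_n}\sum_{i=1}^n1_A(W_i(H_n))\,(v\cdot Y_i)^+.$$
Let $\mathcal A$ be the countable algebra of finite unions of dyadic cubes in $I$. For $A\in\mathcal A$ and an integer $t\ge1$, take $\xi_i(h)=t\,1_A(W_i(h))(v\cdot Y_i)^+$. Then
$$e^{\xi_1(h)}\le1+1_A(W_1(h))\,e^{tv\cdot Y_1},$$
so by (B), Lemma 2 applies with $K=\lambda(A)L(tv)$. Thus, almost surely,
$$\limsup_n\nu_n^v(A)\le\frac{\lambda(A)L(tv)+a}{t}\qquad\text{for all $v$, all $A\in\mathcal A$ and all integers $t\ge1$.}\tag{5}$$

Fix an outcome for which (4) and (5) hold, and fix a subsequence. The rest of the proof is deterministic.

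*Extracting a limit.* By (5) and a diagonal argument, pass to a further subsequence along which $\nu_n^v(A)$ has a finite limit $\nu^v(A)$ for all $v$ and all $A\in\mathcal A$. All limits in $n$ below are taken along it. Each $\nu^v$ is finitely additive and satisfies
$$\nu^v(A)\le\frac{\lambda(A)L(tv)+a}{t}\qquad(t=1,2,\dots).\tag{6}$$
In particular, $\nu^v(A)\to0$ as $\lambda(A)\to0$. So $\nu^v$ is countably additive on $\mathcal A$ and extends to a finite Borel measure on $I$. By the monotone class theorem, (6) holds for all Borel sets, and hence $\nu^v\ll\lambda$. Consequently $\sum_vv\,\nu^v$ has a density $u\in L^1(I;\mathbb R^k)$.

*Uniform convergence.* Each box $B=[0,s)$ lies between two unions $B^-\subset B^+$ of cubes of $\mathcal D_p$ with $\lambda(B^+\setminus B^-)\le d2^{-p}$. By positivity,
$$|\nu_n^v(B)-\nu^v(B)|\le\max_\pm|\nu_n^v(B^\pm)-\nu^v(B^\pm)|+\nu^v(B^+\setminus B^-).$$
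By (6), the last term is small uniformly in $s$ when $p$ is large. For fixed $p$ there are finitely many sets $B^\pm$, so the other term tends to $0$ uniformly in $s$. Hence $\|G_{n,H_n}-g_u\|\to0$.

To undo the rounding, put $r_n=h_n/H_n\le1$ and note that
$$G_n(s)=r_n^{-1}\,G_{n,H_n}(r_n^{1/d}s).\tag{7}$$
Since $r_n\to1$ and $g_u$ is bounded and uniformly continuous, $\|G_n-g_u\|\to0$.

*The limit lies in $\Gamma$.* Let $u_Q$ be the average of $u$ over $Q$, and let $u_p$ be the function equal to $u_Q$ on each $Q\in\mathcal D_p$. Since $\mu_{n,H_n}(Q)\to\lambda(Q)u_Q$, (4) gives
$$\sum_{Q\in\mathcal D_p}\lambda(Q)\big(\theta_Q\cdot u_Q-L(\theta_Q)+1\big)\le a$$
for all rational $\theta$, and hence for all $\theta$ by continuity. Taking the supremum over each $\theta_Q$ separately yields $\int_I\psi(u_p)\,d\lambda\le a$. By Lebesgue's differentiation theorem, $u_p\to u$ almost everywhere. As $\psi$ is nonnegative and lower semicontinuous, Fatou's lemma gives $\int_I\psi(u)\,d\lambda\le a$. ∎

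## 4. The lower bound

**Lemma 4.** *Let $X_n$ be random vectors in $\mathbb R^N$ and let $b_n\to\infty$. Suppose that*
$$b_n^{-1}\log\mathbb E\,e^{b_n\theta\cdot X_n}\to\Lambda(\theta)\qquad\text{for all }\theta\in\mathbb R^N,$$
*where $\Lambda:\mathbb R^N\to\mathbb R$ is continuous and has partial derivatives everywhere. Let $a>0$, and let $x$ satisfy $\theta\cdot x-\Lambda(\theta)\le a$ for all $\theta$. Then for each open set $U\ni x$ there is $a'<a$ such that $\mathbb P(X_n\in U)\ge e^{-a'b_n}$ for all large $n$.*

*Proof.* For $\eta>0$, the continuous function
$$\theta\mapsto\theta\cdot x-\Lambda(\theta)-\eta|\theta|^2$$
vanishes at $0$ and is at most $a-\eta|\theta|^2$. So it has a maximizer $\theta$, and $\eta|\theta|^2\le a$. At this point,
$$y:=\nabla\Lambda(\theta)=x-2\eta\theta,\qquad\text{so}\qquad|y-x|\le2\sqrt{a\eta}.$$
Fix $\eta$ so small that $y\in U$.

The number $\theta\cdot y-\Lambda(\theta)$ is at most $a-2\eta|\theta|^2$, and it equals $0$ if $\theta=0$. It is therefore strictly less than $a$. Choose $\kappa<a$ and an open cube $V=y+(-\varepsilon,\varepsilon)^N\subset U$ such that $\theta\cdot w-\Lambda(\theta)\le\kappa$ for all $w\in V$.

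Let $\widetilde{\mathbb P}_n$ have density $e^{b_n\theta\cdot X_n}/\mathbb E\,e^{b_n\theta\cdot X_n}$ with respect to $\mathbb P$. For a signed coordinate vector $v$ and $\delta>0$, Markov's inequality gives
$$\widetilde{\mathbb P}_n\big(v\cdot(X_n-y)\ge\varepsilon\big)\le\exp\Big(b_n\big[\Lambda(\theta+\delta v)-\Lambda(\theta)-\delta v\cdot y-\delta\varepsilon+o(1)\big]\Big).$$
Since $y=\nabla\Lambda(\theta)$, the bracket has a negative limit when $\delta$ is small and fixed. Summing over the $2N$ choices of $v$ shows that $\widetilde{\mathbb P}_n(X_n\in V)\to1$.

On $\{X_n\in V\}$ the density is at most $e^{b_n(\kappa+o(1))}$. Hence $\mathbb P(X_n\in U)\ge e^{-b_n(\kappa+o(1))}$, and any $a'\in(\kappa,a)$ works. ∎

**Proposition 5.** *Fix $p$. Let $U\subset\mathbb R^N$ be an open set that contains $x=(\int_Qu\,d\lambda)_{Q\in\mathcal D_p}$ for some integrable $u$ with $\int_I\psi(u)\,d\lambda\le a$. Then, almost surely, $\pi_p\mu_n\in U$ for infinitely many $n$.*

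*Proof.* Put $X_n=\pi_p\mu_n$ and $b_n=nfh_n$. By independence and (1),
$$b_n^{-1}\log\mathbb E\,e^{b_n\theta\cdot X_n}=\frac1{fh_n}\log\Big(1+fh_n\big(\Lambda_p(\theta)+o(1)\big)\Big)\to\Lambda_p(\theta).$$
By the definition of $\psi$,
$$\theta\cdot x-\Lambda_p(\theta)=\sum_{Q\in\mathcal D_p}\int_Q\big(\theta_Q\cdot u-L(\theta_Q)+1\big)\,d\lambda\le\int_I\psi(u)\,d\lambda\le a.$$
Lemma 1 gives the required regularity of $\Lambda_p$, so Lemma 4 applies.

Let $n_j=(j!)^2$ and $E_j=\{X_{n_j}\in U\}$. By (A), $ab_{n_j}\sim\log j$. Lemma 4 therefore gives $\mathbb P(E_j)\ge1/j$ for large $j$.

Define $E_j'$ in the same way as $E_j$, but omit the terms $i\le n_{j-1}$ from the sum defining $X_{n_j}$. The events $E_j'$ depend on disjoint blocks of observations, so they are independent. The events $E_j$ and $E_j'$ coincide outside
$$D_j=\{W_i(h_{n_j})\in I\text{ for some }i\le n_{j-1}\}.$$
By (B) with $t=0$,
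$$\mathbb P(D_j)=O(n_{j-1}h_{n_j})=O(j^{-2}\log j).$$
Thus $\sum_j\mathbb P(D_j)<\infty$ and $\sum_j\mathbb P(E_j')=\infty$. By the two Borel–Cantelli lemmas, almost surely only finitely many $D_j$ occur and infinitely many $E_j'$ occur. Hence infinitely many $E_j$ occur. ∎

## 5. Proof of the theorem

Fix an outcome for which the conclusion of Proposition 3 holds, and for which that of Proposition 5 holds for every $p$ and every ball $U$ with rational centre and radius that satisfies its hypothesis. There are countably many conditions, so almost every outcome qualifies.

By Proposition 3, $(G_n)$ is relatively compact and its limit points lie in $\Gamma$. In particular, $\Gamma$ is nonempty and $\inf_{g\in\Gamma}\|G_n-g\|\to0$.

Conversely, let $g_u\in\Gamma$. By Proposition 5, we can choose $m_1<m_2<\cdots$ such that
$$\sum_{Q\in\mathcal D_p}\Big|\mu_{m_p}(Q)-\int_Qu\,d\lambda\Big|<\frac1p.$$
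If $s\in I$ has dyadic coordinates, then $[0,s)$ is a union of cubes of $\mathcal D_p$ for all large $p$, so $G_{m_p}(s)\to g_u(s)$. By Proposition 3, a subsequence of $(G_{m_p})$ converges uniformly to a continuous function. That function agrees with $g_u$ on a dense set, so it equals $g_u$. Hence $\liminf_n\|G_n-g_u\|=0$.

Thus $\Gamma$ is exactly the set of limit points of a relatively compact sequence, and so it is compact. ∎

## 6. Data-dependent bandwidths

**Corollary.** *Assume (B) and fix $c$. On a single event of probability one, the conclusions of the theorem hold for all sequences satisfying (A). In particular, they hold for random bandwidths that satisfy (A) almost surely.*

*Proof.* Fix one deterministic sequence $(h_n)$ satisfying (A). The event on which (3) holds for all large $j$ and all $n$ does not depend on the bandwidth sequence. Fix an outcome for which the theorem holds for $(h_n)$, and which lies in this event for each of the countably many choices of $\xi$ used in Proposition 3.

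Given another sequence $(h_n')$ satisfying (A), define $H_n$ by rounding $\max(h_n,h_n')$ up to the grid. By the proof of Proposition 3, every subsequence has a further subsequence along which $G_{n,H_n}$ converges uniformly to some $g\in\Gamma$. By (7), both $G_{n,h_n}$ and $G_{n,h_n'}$ converge to $g$ along it. Therefore $\|G_{n,h_n}-G_{n,h_n'}\|\to0$, and the conclusions pass from $(h_n)$ to $(h_n')$. ∎
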